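# A short proof of the edge-coloured Dirac theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lo proved that every large edge-coloured graph on $n$ vertices with minimum colour degree at least $(2/3+\varepsilon)n$ has properly coloured cycles of all lengths from $3$ to $n$. We give a short proof of this theorem in its stronger form, without absorption. One counting lemma both produces a properly coloured 2-factor and allows its cycles to be merged.

## 1. Introduction

Let $G$ be a simple graph on $n$ vertices with an edge-colouring $c$. A subgraph is *properly coloured* (PC) if no two adjacent edges have the same colour. The *minimum colour degree* $\delta^c(G)$ is the least number of colours appearing at a vertex. For a vertex $v$ and a colour $\alpha$, put
$$N(v,\alpha)=\{w: vw\in E(G),\ c(vw)\ne\alpha\},\qquad \delta_1^c(G)=\min_{v,\alpha}|N(v,\alpha)|.$$

**Theorem 1** (Lo [5, Theorem 1.4]). *For every $\varepsilon>0$ there is $n_0$ such that every edge-coloured graph $G$ on $n\ge n_0$ vertices with $\delta_1^c(G)\ge(2/3+\varepsilon)n$ contains a PC cycle of length $\ell$ for every $3\le\ell\le n$.*

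Since $\delta_1^c\ge\delta^c-1$, the same statement follows with $\delta^c$ in place of $\delta_1^c$ [5, Theorem 1.3]. The constant $2/3$ is best possible [5].

**Previous work.** Lo's proof uses the absorbing method of Rödl, Ruciński and Szemerédi [7]. It finds a PC 2-factor with long cycles by a rotation argument with seven cases. It then counts two kinds of absorbing paths, selects a random family of them, and joins them into an absorbing cycle using a connecting lemma. Triangles are treated separately.

Lo [6] later showed that $\delta^c(G)\ge 2n/3$ suffices for a PC Hamilton cycle when $n$ is large. That proof adds a stability analysis to the absorbing method, and we do not reprove the result. Behague, Di Braccio, Granet and Lo [1] find PC Hamilton cycles under different hypotheses, also by absorption. The proof in [5] is the simplest earlier proof of Theorem 1 that I know.

**What is new.** The contribution is a simpler proof of Theorem 1 at full strength.

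- There are no absorbers and no connecting lemma. We merge the cycles of a 2-factor directly, by deleting eight edges and reconnecting their ends so as to minimise the number of cycles (Lemma 5).
- The case analysis for the 2-factor is replaced by a single augmentation of a subgraph with the maximum number of edges (Lemma 3).
- Both steps rest on the same count (Lemma 2). All short cycles, including triangles, come from one further short argument.

The proof of Hamiltonicity is self-contained. The only result quoted without proof is Hoeffding's inequality, which is used for the intermediate lengths.

**Sources of ideas.** Lemma 2 is a counting version of an argument in [5, Section 3], and the five-edge exchange in Lemma 3 also occurs there. Blow-ups of alternating cycles were used by Bucić, Jahn, Pokrovskiy and Sudakov [2] to control the number of cycles in a 2-factor of a Hamiltonian graph. Lemma 5 adapts that idea. Lemma 4 is a special case of a theorem of Erdős [3], and we include its standard proof.

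Throughout Sections 2–5, $\varepsilon>0$ is fixed and $\delta_1^c(G)\ge(2/3+\varepsilon)n$.

## 2. Ports

A *partial 2-factor* is a spanning PC subgraph $H$ of $G$ with maximum degree at most $2$. Given $H$, give every vertex two *ports*. Each edge of $H$ occupies one port at each of its ends, and different edges occupy different ports. The two ports occupied by an edge are *mates*. An unoccupied port is *free*.

A port at $v$ *accepts* a vertex $w$ if $vw\in E(G)$ and the **other** port at $v$ is not occupied by an edge of colour $c(vw)$. A port $p$ at $v$ and a port $q$ at $w$ are *linked* if $p$ accepts $w$ and $q$ accepts $v$. We use four facts.

**(P1)** Each port accepts all but at most $m:=(1/3-\varepsilon)n$ vertices. This is the degree condition.

**(P2)** Each neighbour of $v$ in $G$ is accepted by some port at $v$, because $H$ is PC.

**(P3)** Each port is linked to ports at $(2/3+\varepsilon)n$ or more different vertices, by (P1) and (P2).

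**(P4)** Delete some edges of $H$. Then add pairwise vertex-disjoint edges, each joining two ports that were linked in $H$ and are now free. The result is a partial 2-factor. Indeed, at an end of a new edge, the only other possible edge is an old edge in the other port, and it has a different colour.

**Lemma 2.** *If $X$ and $Y$ are sets of at least $2n/3$ ports each, not necessarily disjoint, then at least $\varepsilon^2n^2$ pairs in $X\times Y$ are linked.*

*Proof.* Put $s=\varepsilon n$. For $i=1,2$, let $X_i$ be the set of vertices with exactly $i$ ports in $X$, and define $Y_i$ likewise. Since $n/3=m+s$,
$$\tfrac12|X_1|+|X_2|\ge m+s,\qquad \tfrac12|Y_1|+|Y_2|\ge m+s. \tag{1}$$
Consider pairs $(x,y)\in(X_1\cup X_2)\times(Y_1\cup Y_2)$. Call such a pair *good* if some port of $X$ at $x$ is linked to some port of $Y$ at $y$. It suffices to find $s^2$ good pairs.

Let $A$ be the set of pairs in which $x\in X_1$ and its port in $X$ accepts $y$. Let $B$ be the set of pairs in which $y\in Y_1$ and its port in $Y$ accepts $x$. By (P1) and (1),
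$$|A|\ge|X_1|(|Y_1|+|Y_2|-m)\ge|X_1|\left(\tfrac12|Y_1|+s\right),$$
and similarly $|B|\ge|Y_1|(\frac12|X_1|+s)$.

All pairs in $A\cap B\subseteq X_1\times Y_1$ are good. By (P2), so are all pairs of $A\cup B$ outside $X_1\times Y_1$. Writing $u=|X_1|+|Y_1|$, we have found at least
$$|A|+|B|-|X_1||Y_1|\ge su$$
good pairs. If $u\ge s$, we are done.

Suppose $u<s$. By (1), both $|X_2|$ and $|Y_2|$ are at least $m+s-u/2$. By (P2), every adjacent pair in $X_2\times Y_2$ is good. This gives at least
$$|X_2|(|Y_2|-m)\ge(s-u/2)^2\ge s^2-su$$
further good pairs. ∎

## 3. A 2-factor without short cycles

**Lemma 3.** *Fix an integer $L\ge3$. If $n$ is large, then $G$ has a PC 2-factor in which every cycle has length at least $L$.*

*Proof.* Among partial 2-factors with no cycle shorter than $L$, choose $H$ with the most edges. Suppose $H$ is not 2-regular. The number of free ports is even, so there are two free ports, $p$ at $x$ and $q$ at $y$.

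We may assume $x\ne y$. Indeed, if $x=y$, then $x$ is isolated in $H$. Take a port linked to $p$, at a vertex $a$. By maximality it is occupied, say by $aa'$. Replacing $aa'$ by $xa$ creates no cycle, preserves the number of edges, and leaves free ports at the distinct vertices $x$ and $a'$.

Call two vertices *close* if their distance in $H$ is at most $L$. Each vertex is close to at most $2L+1$ vertices. If a port linked to $p$ lies at a vertex not close to $x$, then it is occupied, since otherwise we could add an edge to $H$. By (P3), at least $2n/3$ occupied ports are therefore linked to $p$. Let $X$ be the set of their mates. Define $Y$ in the same way from $q$.

Lemma 2 gives $\varepsilon^2n^2$ linked pairs in $X\times Y$. In only $O(Ln)$ of them are the two vertices close to each other, or one of them close to $x$ or $y$. Choose any other linked pair. Let its ports be at $a'$ and $b'$, and their mates at $a$ and $b$ respectively. The six vertices $x,a,a',b',b,y$ are distinct, so by (P4)
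$$H'=H-aa'-bb'+xa+a'b'+by$$
is a partial 2-factor with more edges than $H$.

In $H^-=H-aa'-bb'$, each of $a,a',b,b'$ is at distance at least $L-1$ from each of the other five vertices. For the pairs $a,a'$ and $b,b'$, this holds because $H$ has no cycle shorter than $L$. For the other pairs it follows from our choice of $a'$ and $b'$.

A cycle of $H'$ that uses a new edge passes through one of $a,a',b,b'$. From there it follows $H^-$ until it reaches another of the six vertices, so its length is at least $L$. Thus $H'$ contradicts the choice of $H$. ∎

## 4. Merging cycles

Put $\eta=\varepsilon^2/50$, fix an integer $K>4\eta^{-16}$, and write $[K]=\{1,\dots,K\}$.

**Lemma 4.** *Every set $S\subseteq[K]^4$ with $|S|\ge\eta K^4$ contains a product of four 2-element sets.*

*Proof.* Choose $i_1,j_1,\dots,i_4,j_4\in[K]$ independently and uniformly. For $0\le k\le4$, let $E_k$ be the event
$$\prod_{r\le k}\{i_r,j_r\}\times\prod_{r>k}\{i_r\}\subseteq S.$$
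For $k\ge1$, condition on all variables except $i_k$ and $j_k$. Then $E_k$ is the intersection of $E_{k-1}$ with an independent copy of it. By Cauchy–Schwarz, $\Pr(E_k)\ge\Pr(E_{k-1})^2$. Hence $\Pr(E_4)\ge\eta^{16}>4/K$, whereas the probability that $i_k=j_k$ for some $k$ is at most $4/K$. ∎

**Lemma 5.** *Let $n$ be large. Let $F$ be a PC 2-factor with at least two cycles, each of length at least $2K$. Then some two or more cycles of $F$ can be replaced by a single PC cycle on the union of their vertex sets.*

*Proof.* We use the ports of $F$. An *arc* is an edge of $F$ with one of its two directions. There are $2n$ arcs, and every port is the tail port of exactly one arc and the head port of exactly one arc. Write $e\to f$ if the head port of $e$ is linked to the tail port of $f$. A *switch* is a quadruple of arcs, not necessarily disjoint, with
$$e_1\to e_2\to e_3\to e_4\to e_1.$$

*Step 1: there are many switches.* Let $C$ be a shortest cycle of $F$, so $|C|\le n/2$. Let $\Omega$ be the set of quadruples of arcs $(e_1,e_2,e_3,e_4)$ with $e_1$ on $C$ and $e_2$ not on $C$.

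By (P3), for each $e_1$ on $C$ there are at least $n/6$ arcs $e_2$ not on $C$ with $e_1\to e_2$. Given $e_1$ and $e_2$, there are at least $2n/3$ arcs $e_3$ with $e_2\to e_3$, and at least $2n/3$ arcs $e_4$ with $e_4\to e_1$. Apply Lemma 2 to the head ports of the former and the tail ports of the latter. It gives $\varepsilon^2n^2$ choices with $e_3\to e_4$. So the proportion of switches in $\Omega$ is at least
$$\frac{(n/6)\,\varepsilon^2n^2}{(2n)^3}=\frac{\varepsilon^2}{48}.$$

*Step 2: doubling a switch.* Choose $(f_1,f_2,f_3,f_4)\in\Omega$ uniformly at random. Let $R_k$ be the directed path in $F$ with $2K$ vertices that starts with the arc $f_k$. Denote its first, third, fifth, … arcs by $f_k^1,\dots,f_k^K$. Put
$$S=\{(i_1,i_2,i_3,i_4)\in[K]^4:\ (f_1^{i_1},f_2^{i_2},f_3^{i_3},f_4^{i_4})\text{ is a switch}\}.$$
Moving every arc forward by a fixed number of steps permutes the arcs of each cycle. So each of these $K^4$ quadruples is uniform in $\Omega$, and $\mathbb E|S|\ge\varepsilon^2K^4/48$.

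The paths $R_1$ and $R_2$ lie on different cycles. Each vertex of $R_3$ or $R_4$ is uniform in $V(G)$ and independent of the other three paths. Hence the probability that some two paths meet is at most $5(2K)^2/n$, which is less than $\varepsilon^2/48-\eta$ for large $n$. We may therefore fix four vertex-disjoint paths for which $|S|\ge\eta K^4$.

By Lemma 4, each $R_k$ contains two vertex-disjoint arcs $u_kv_k$ and $u'_kv'_k$, in this order, such that every choice of one of them for each $k$ gives a switch. In particular, their ports at $v_k$ and $v'_k$ are both linked to both of their ports at $u_{k+1}$ and $u'_{k+1}$. Here and below, indices are modulo $4$.

*Step 3: reconnecting.* Delete these eight edges from $F$. For each $k$, add one of the two perfect matchings between $\{v_k,v'_k\}$ and $\{u_{k+1},u'_{k+1}\}$, and call it $M_k$. By (P4), all sixteen choices give PC 2-factors. Choose one with the fewest cycles.

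The two edges of $M_k$ lie on the same cycle $D_k$. Otherwise, replacing $M_k$ by the other matching would merge their two cycles.

The subpath of $R_k$ from $v_k$ to $u'_k$ has lost no edge, and it joins an edge of $M_k$ to an edge of $M_{k-1}$. Hence $D_1=D_2=D_3=D_4$. Call this cycle $D$.

If a cycle of $F$ lost an edge, then each of its vertices lies on a surviving path that ends at a new edge, and so lies on $D$. The other cycles of $F$ are unchanged. At least two cycles lost an edge, namely those containing $R_1$ and $R_2$. ∎

## 5. Proof of Theorem 1

**The case $\ell=n$.** Apply Lemma 3 with $L=2K$. Then apply Lemma 5 until one cycle remains. This is possible because merging never creates a shorter cycle.

**The case $\varepsilon n\le\ell<n$.** Let $U$ be a uniformly random set of $\ell$ vertices. Hoeffding's inequality for sampling without replacement [4] states that, for $A\subseteq V(G)$ and $t>0$,
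$$\Pr\big(|A\cap U|\le(|A|/n-t)\ell\big)\le e^{-2t^2\ell}.$$
Apply it with $t=\varepsilon/2$ to the at most $n^2$ sets $N(v,\alpha)$ in which $\alpha$ appears at $v$. For large $n$ we have $n^2e^{-\varepsilon^3n/2}<1$, so some $U$ satisfies
$$\delta_1^c(G[U])\ge(2/3+\varepsilon/2)\ell.$$
Since $\ell\ge\varepsilon n$ is large, the first case, applied with $\varepsilon/2$, gives a PC Hamilton cycle of $G[U]$.

**The case $3\le\ell<\varepsilon n$.** A PC path with fewer than $\ell$ vertices can be extended by one vertex, at either end, in more than $2n/3$ ways. Greedily choose a PC path $P$ with $\ell-2$ vertices, from $x$ to $y$, where $x=y$ if $\ell=3$. Consider the nonempty set of pairs $(a,b)$ for which $aPb$ is a PC path.

Each $a$ that occurs does so with more than $2n/3$ vertices $b$, and fewer than $n/3$ vertices lie outside $N(a,c(ax))$. So fewer than half of the pairs have $b\notin N(a,c(ax))$. By symmetry, fewer than half have $a\notin N(b,c(by))$. For any remaining pair, the edge $ab$ closes $aPb$ into a PC cycle of length $\ell$. ∎

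## Appendix: the exact bound for 2-factors

Lo also proved the following companion result, which is not used above. For completeness we give a condensed version of his argument. No new method is claimed here.

**Theorem 6** (Lo [5, Theorem 1.2]). *If $\delta:=\delta^c(G)\ge2n/3$, then $G$ has a PC 2-factor.*

*Proof.* By deleting edges without changing any colour degree, we may assume:

$(*)$ every edge is the only edge of its colour at one of its ends.

Let $H$ be a union of disjoint PC cycles covering as many vertices as possible, and suppose $x$ is uncovered. Call $a$ a *$\gamma$-neighbour* if $xa$ is an edge of colour $\gamma$. Fix $\delta$ colours at $x$. For each such colour $\gamma$, define vertices $a_\gamma,w_\gamma$ and a colour $\varphi_\gamma$ as follows.

- If some $\gamma$-neighbour is uncovered, let $a_\gamma=w_\gamma$ be one, and let $\varphi_\gamma=\gamma$.
- Otherwise, choose a $\gamma$-neighbour $a_\gamma$ and a direction on its cycle such that the edge entering $a_\gamma$ is not coloured $\gamma$. Let $w_\gamma$ be the successor of $a_\gamma$, and let $\varphi_\gamma$ be the colour of the edge leaving $w_\gamma$. If possible, make the choice so that $w_\gamma$ is not a $\gamma$-neighbour.

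Let $W$ be the set of all $w_\gamma$. A vertex of $W$ arises either from one colour (a *single*) or from two (a *double*). At a double, the two colours $\varphi_\gamma$ differ. If there are $u$ singles and $t$ doubles, then $u+2t=\delta$. A single $w_\gamma$ *rejects* the vertices outside $N(w_\gamma,\varphi_\gamma)$.

(i) *Every edge $w_\beta w_\gamma$ has colour $\varphi_\beta$ or $\varphi_\gamma$.* Suppose not. Then the sets $\{a_\beta,w_\beta\}$ and $\{a_\gamma,w_\gamma\}$ are equal or disjoint: for example, $w_\beta=a_\gamma$ and $w_\gamma\ne a_\beta$ would give $c(w_\beta w_\gamma)=\varphi_\beta$. If they are equal, insert $x$ into the edge $a_\beta a_\gamma$ of $H$. If they are disjoint, delete whichever of $a_\beta w_\beta$ and $a_\gamma w_\gamma$ are edges, and add $xa_\beta$, $xa_\gamma$ and $w_\beta w_\gamma$. Either move contradicts the maximality of $H$.

(ii) *Every single rejects a vertex outside $W$, and no double is adjacent to $x$.* Since $x\notin W$, we need only consider colours $\gamma$ with $x\in N(w_\gamma,\varphi_\gamma)$. For such a colour, $w_\gamma\ne a_\gamma$. Also $c(xw_\gamma)=\gamma$, since otherwise $x$ could be inserted into $a_\gamma w_\gamma$. By $(*)$, no $\gamma$-neighbour meets an edge of $H$ coloured $\gamma$. Our choice of $w_\gamma$ now implies that its whole cycle consists of $\gamma$-neighbours. So $w_\gamma$ is a single, it is the only vertex of $W$ on that cycle, and it rejects its successor. This proves (ii).

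By (i), doubles are pairwise nonadjacent, every single rejects every double, and of any two singles one rejects the other.

If $u=0$, a double has no neighbour in $W\cup\{x\}$, so $n\ge\delta+\delta/2+1$. If $u>0$, some single rejects at least $(u-1)/2$ other singles, all $t$ doubles, itself, and a vertex outside $W$. There are at least $\delta-1$ vertices that it does not reject, so $n\ge(\delta-1)+(\delta-1)/2+2$. In both cases $n>3\delta/2$, a contradiction. ∎
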